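\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\ord}{ord}

\title{On $p$-adic analogues of a family of series for $\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B65; Secondary 11A07, 11B68, 11S80, 33F10}

\begin{document}

\begin{abstract}
Z.-W. Sun found congruences modulo $p^2$ for truncations of the series
$\sum_k\binom{2k}k/((2k+1)m^k)$ with $m=4,16$, whose sums are $\pi/2$ and
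$\pi/3$. These series run along two rays of a Wilf--Zeilberger potential
$W_x(i,j)$ at $x=1/2$, and each ray in the first quadrant gives a series for
$\pi/\sin\pi x$. For primes $p>3$ we prove an exact $p$-adic formula for
$W_x$, valid for all $x\in\Z_p\setminus\Z$, all rays and all lengths. Its
leading term is an Euler polynomial. It extends Sun's congruences and their
known refinements to the whole family, and it determines his sums over
$p/2<k<p$ modulo $p^3$. For example,
\[
\sum_{p/2<k<p}\frac{\binom{2k}k}{2k+1}\left(\frac2{4^k}-\frac3{16^k}\right)
\equiv pE_{p^2-p-2}-\leg{-1}p\frac{p^2}8B_{p-3}\pmod{p^3}.
\]
We also treat arbitrary $m$, by a polynomial congruence whose modulus is
optimal for every length.
\end{abstract}
\maketitle

\section{Introduction}

Evaluating the arcsine series at $1$ and at $1/2$ gives
\[
\sum_{k=0}^\infty\frac{\binom{2k}k}{(2k+1)4^k}=\frac\pi2,\qquad
\sum_{k=0}^\infty\frac{\binom{2k}k}{(2k+1)16^k}=\frac\pi3 .
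\]
Throughout, $p>3$ is a prime. If such a series is cut off at $k=p-1$, the
summand with denominator $2k+1=p$ separates the two halves
\[
L_m=\sum_{k=0}^{(p-3)/2}\frac{\binom{2k}k}{(2k+1)m^k},\qquad
U_m=\sum_{p/2<k<p}\frac{\binom{2k}k}{(2k+1)m^k}.
\]

We write $\N=\{0,1,2,\ldots\}$, $H_n^{(d)}=\sum_{k=1}^nk^{-d}$,
$H_n=H_n^{(1)}$ and $q_p(2)=(2^{p-1}-1)/p$. Also, $B_k$ is a Bernoulli
number, $\varphi$ is Euler's function and $(\frac\cdot p)$ is the Legendre
symbol. The Euler polynomials are determined by $E_k(x)+E_k(x+1)=2x^k$, and
$E_k=2^kE_k(1/2)$ are the Euler numbers. For $k\in\N$ we put
$(z)_k=z(z+1)\cdots(z+k-1)$ and $(z)_{-k}=1/(z-k)_k$, and we let $1/n!=0$ for
$n<0$. A congruence modulo $\mu\in\Q_p$ means that the difference of the two
sides lies in $\mu\Z_p$. For polynomials and series it is read
coefficientwise.

Z.-W. Sun \cite[Theorem 1.1]{Su} proved that
\begin{equation}\label{sun}
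L_4\equiv-\leg{-1}pq_p(2),\quad L_{16}\equiv0,\quad
U_4\equiv3U_{16}\equiv pE_{p-3}\pmod{p^2}.
\end{equation}
Kh.~Hessami Pilehrood, T.~Hessami Pilehrood and R.~Tauraso \cite{HHT}
evaluated $L_m$ modulo $p^3$ for general $m$. They obtained
\begin{align}
L_4&\equiv-\leg{-1}p\left(q_p(2)-\frac{p^2}{16}B_{p-3}\right)\pmod{p^3},
\label{hht4}\\
L_{16}&\equiv\leg{-1}p\left(\frac{H_{p-1}}{12}+\frac{3p^4}{160}B_{p-5}\right)
\pmod{p^5}\quad(p>5),\label{hht16}
\end{align}
the second of which was conjectured in \cite{Su}. C.~Wang and H.-L.~Han
\cite{WH} studied modulo $p^2$ a one-parameter deformation of the case $m=4$,
different from the one below. We know of no earlier evaluation of $U_4$ or
$U_{16}$ modulo $p^3$.

Our aim is to show that \eqref{sun}--\eqref{hht16} are instances of one exact
formula for a three-parameter family of series. For $x\notin\Z$ and
$i,j\in\Z$ let
\[
F_x(i,j)=\frac{(x)_i(1-x)_j}{(i+j)!}.
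\]
By Lemma \ref{lemW} there is a unique function $W_x$ on $\Z^2$ with
$W_x(0,0)=0$ and
\begin{equation}\label{defW}
\begin{aligned}
W_x(i+1,j)-W_x(i,j)&=\frac{F_x(i,j)}{i+x},\\
W_x(i,j+1)-W_x(i,j)&=\frac{F_x(i,j)}{j+1-x}.
\end{aligned}
\end{equation}
For each nonzero $(a,b)\in\N^2$, the numbers $W_x(an,bn)$ are the partial
sums of a hypergeometric series, whose sum is $\pi/\sin\pi x$ if $0<x<1$. The
two simplest rays give
\begin{align*}
W_x(n,0)&=\sum_{k=0}^{n-1}\frac{(x)_k}{k!\,(k+x)},\\
W_x(n,n)&=\sum_{k=0}^{n-1}\frac{(x)_k(1-x)_k}{(2k)!}
\left(\frac1{k+x}+\frac1{k+1-x}-\frac1{2k+1}\right).
\end{align*}
In particular,
\begin{equation}\label{half}
W_{1/2}(n,0)=2\sum_{k=0}^{n-1}\frac{\binom{2k}k}{(2k+1)4^k},\qquad
W_{1/2}(n,n)=3\sum_{k=0}^{n-1}\frac{\binom{2k}k}{(2k+1)16^k}.
\end{equation}
In the main theorem we use the abbreviation
\[
K_n=\sum_{k=1}^n(-1)^k\frac{2kH_{k-1}-1}{k^3}-\frac{B_{p-3}}3
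\qquad(0\le n<p).
\]

\begin{theorem}\label{main}
Let $x\in\Z_p\setminus\Z$. Write $x=px'-r$ with $x'\in\Z_p$ and
$r\in\{0,\ldots,p-1\}$, and set $s=p-1-r$. For integers $a,b$ with
$a+b\ge0$, put
\[
u=a+x',\qquad v=b+1-x',\qquad c=(a+b)F_{x'}(a,b).
\]

{\rm(i)} Let $-s\le i\le r$ and $-r\le j\le s$. There is a power series
$\Phi_{i,j}$ in two variables, depending only on $p,r,i,j$, such that
\begin{equation}\label{exact}
pW_x(ap+i,bp+j)=(-1)^rW_{x'}(a,b)+F_{x'}(a,b)\,\Phi_{i,j}(u,v).
\end{equation}
Its coefficients of total degree $d$ have $p$-adic order greater than
$(d+1)\frac{p-2}{p-1}$. If $i+j\le0$, it vanishes on the line $u+v=1$.

{\rm(ii)} If $e\ge1$ and $p^{e-1}$ divides both $a$ and $b$, then
\begin{equation}\label{euler}
pW_x(ap,bp)\equiv(-1)^rW_{x'}(a,b)+cp^2E_{\varphi(p^e)-2}(x)
\pmod{cp^{e+2}}.
\end{equation}
Without any divisibility assumption,
\begin{equation}\label{next}
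\begin{aligned}
pW_x(ap,bp)\equiv{}&(-1)^rW_{x'}(a,b)+cp^2E_{p^2-p-2}(x)\\
&+(-1)^rcp^3(aK_s+bK_r)\pmod{cp^4}.
\end{aligned}
\end{equation}

{\rm(iii)} Suppose that $n=a+b-1\ge0$. For $0\le l<p$ define $R_l$ by
\[
(-1)^rpW_x(ap-s,bp-r+l)
=W_{x'}(a,b)+c\left(p^2H_{np+l}^{(2)}-H_n^{(2)}+R_l\right).
\]
Then
\begin{equation}\label{edge}
R_l\equiv(u-1)p^3\sum_{k=1}^l\frac{1-kH_{k-1}}{k^3}\pmod{p^4},
\end{equation}
and for $p>5$,
\begin{equation}\label{corner}
R_0\equiv-\frac{13}{10}\,n(u-1)(v-1)\,p^5B_{p-5}\pmod{p^6}.
\end{equation}
\end{theorem}

For $x=1/2$ we have $x'=1/2$ and $r=s=(p-1)/2$. Taking $(a,b,l)=(1,0,r)$ and
$(1,1,0)$ in part (iii), and removing the summand $k=(p-1)/2$ by
\eqref{morley} below, we get \eqref{hht4} and \eqref{hht16} for $p>5$. We use
\eqref{hht16} to find the constant $13/10$, so that congruence is extended
here but not proved anew. For the upper halves the theorem gains a factor $p$
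over \eqref{sun}.

\begin{corollary}\label{cor}
Let $K=K_{(p-1)/2}$. Modulo $p^3$ we have
\begin{align*}
U_4&\equiv pE_{p^2-p-2}+\leg{-1}pp^2\left(\frac K4-\frac7{48}B_{p-3}\right),\\
3U_{16}&\equiv pE_{p^2-p-2}+\leg{-1}pp^2\left(\frac K2-\frac16B_{p-3}\right),\\
2U_4-3U_{16}&\equiv pE_{p^2-p-2}-\leg{-1}p\frac{p^2}8B_{p-3}.
\end{align*}
\end{corollary}

As another example, \eqref{euler} with $x=1/3$ and $a=b=e=1$ gives the
following analogue of a series for $2\pi/\sqrt3$, valid modulo $p^3$:
\[
p\sum_{k=0}^{p-1}\frac{\binom{3k}k}{27^k}
\left(\frac3{3k+1}+\frac3{3k+2}-\frac1{2k+1}\right)
\equiv\frac72\leg p3+\frac29p^2E_{p-3}\left(\frac13\right).
\]

\begin{remark}
The right-hand sides of \eqref{defW} form a WZ pair, which is a shift of the
classical pair behind $\zeta(2)=3\sum_{k\ge1}k^{-2}\binom{2k}k^{-1}$. For
summing such pairs along different paths, see Zeilberger \cite{Z}. Guillera
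\cite{Gu} compared truncations of Ramanujan series at $np$ and at $n$, and
predicted heuristically that $p$-adic $L$-values govern the difference. The
analytic dependence on $u,v$ in \eqref{exact} is in the spirit of the
Boyarsky principle studied by Dwork \cite{D}.
\end{remark}

We next let $m$ vary. Put
\[
S_m(n)=\sum_{0\le k<n/2}\frac{\binom{2k}k}{(2k+1)m^k},\qquad
f_n(y)=y\,S_{16/y^2}(n).
\]
Thus $f_n$ is the Taylor polynomial of $2\arcsin(y/2)$ of order $n$. Define
the Dickson polynomial $D\in\Z[y]$ and polynomials $\E_k(m)$ by
\[
D(z+z^{-1})=z^p+z^{-p},\qquad
\sum_{k=0}^\infty\E_k(m)\frac{t^k}{k!}=\frac{4\cosh t}{4+m\sinh^2t}.
\]

\begin{theorem}\label{allm}
For $n\ge1$ let $\lambda_n=n\cdot n!/(4^n\lfloor n/2\rfloor!^2)$. Let $\nu=2$
if $n$ is even, and $\nu=3$ if $n$ is odd.

{\rm(i)} For every $n\ge1$ the polynomial congruence
\begin{equation}\label{poly}
pf_{np}(y)\equiv\leg{-1}pf_n(D(y))\pmod{p^\nu\lambda_n}
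\end{equation}
holds, and it fails modulo $p^{\nu+1}\lambda_n$. If $n$ is even, $e\ge1$ and
$p^{e-1}\mid n$, then modulo $p^{e+2}\lambda_n$,
\begin{equation}\label{polylead}
pf_{np}(y)\equiv\leg{-1}pf_n(D(y))
+4p^2\lambda_ny^{np-1}\E_{\varphi(p^e)-2}(16/y^2).
\end{equation}
In particular, for every unit $m\in\Z_p$,
\begin{equation}\label{upper}
U_m\equiv p\,\E_{p-3}(m)\pmod{p^2}.
\end{equation}

{\rm(ii)} If $m\in\{4,16/3,8,16\}$, then for every $n\ge1$,
\begin{equation}\label{four}
pS_m(np)\equiv\leg{-m}pS_m(n)\pmod{p^\nu\lambda_n}.
\end{equation}
If $m$ is any other rational number for which $m$ and $m-4$ are $p$-adic
units, then neither choice of sign makes $pS_m(np)\equiv\pm S_m(n)\pmod n$
true for all even $n$.
\end{theorem}

\begin{remark}
We have $\E_k(4)=E_k$ and $\E_k(16)=(1+3^{k+1})E_k/4$, so \eqref{upper}
contains the last part of \eqref{sun}. The case $n=1$ of \eqref{poly} follows
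from \cite[Section 3]{HHT} and Morley's congruence. Chebyshev and Dickson
polynomials were applied to sums of this kind in \cite{Su,HHT,MT}. Our proof
meets the square and the cube of $(D(y)-y^p)/p$. The link between such powers
and finite polylogarithms goes back to Mirimanoff; see \cite{MT}.
\end{remark}

Section 2 collects the lemmas. Section 3 proves Theorem \ref{main} and its
corollary, and Section 4 proves Theorem \ref{allm}. Two questions that we
could not settle are stated in Section 5.

\section{Some lemmas}

\begin{lemma}\label{lemW}
The system \eqref{defW} has a unique solution with $W_x(0,0)=0$. It vanishes
for $i+j\le0$, and
\begin{equation}\label{sym}
W_x(i,j)=W_{1-x}(j,i)=-W_{x+1}(i-1,j+1).
\end{equation}
For real $x\in(0,1)$, it tends to $\pi/\sin\pi x$ as $i+j\to\infty$ with
$i,j\in\N$.
\end{lemma}

\begin{proof}
Put $X=i+x$ and $Y=j+1-x$, so that $X+Y=i+j+1$. Then
\[
\frac{F_x(i,j)}X+\frac{F_x(i+1,j)}Y
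=\frac{(x)_i(1-x)_j}{(i+j+1)!}\left(1+\frac XY+\frac YX\right)
=\frac{F_x(i,j)}Y+\frac{F_x(i,j+1)}X .
\]
The two routes across each unit square therefore agree, which gives existence
and uniqueness. The increments in \eqref{defW} are zero for $i+j<0$, so
$W_x=0$ for $i+j\le0$. Since $F_x(i,j)=F_{1-x}(j,i)=-F_{x+1}(i-1,j+1)$, the
three functions in \eqref{sym} have the same increments. They all vanish at
the origin, and hence they coincide.

For $0<x<1$ we have
$W_x(i,0)\to\int_0^1t^{x-1}(1-t)^{-x}dt=\pi/\sin\pi x$. As $F_x(i,j)$
decreases in $j\ge0$, we have $W_x(i,j)-W_x(i,0)=O(i^{x-1}\log i)$ for
$0\le j\le i$. The range $j\ge i$ follows from \eqref{sym}.
\end{proof}

Let $\kappa=(p-2)/(p-1)$. For $k\in\N$, let $\R_k$ consist of the series in
$\Z_p[[u,v]]$ whose coefficients of total degree $d$ have order greater than
$\kappa(d+k)$ whenever $d+k>0$. Such a series converges on $\Z_p^2$ and is
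determined by its values on any dense subset. The following facts are
immediate from the definition.

\begin{itemize}
\item $\R_0$ is a ring containing $\Z_p[pu,pv]$, and its elements with unit
constant term are invertible in it. Each $\R_k$ is an $\R_0$-module, and
$p\R_k\subseteq\R_{k+1}$.
\item $\R_k$ is stable under affine substitutions with coefficients in $\Z_p$.
\item Let $\ell$ be $u-t$, $v-t$ or $u+v-t$ with $t\in\Z$. An element of
$\R_k$ vanishes on the line $\ell=0$ if and only if it lies in
$\ell\R_{k+1}$. (A substitution reduces this to $\ell=u$.)
\item As $\kappa\ge3/4$, an element of $\R_2$ is constant modulo $p^3$ and has
degree at most one modulo $p^4$, and an element of $\R_3$ is constant modulo
$p^4$. If $p>5$, then $\kappa\ge5/6$, and an element of $\R_5$ is constant
modulo $p^6$.
\end{itemize}

\begin{lemma}\label{lemg}
There is a symmetric series $\gamma\in\R_0$ with
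$\gamma(u,v)=\binom{u+v}u/\binom{pu+pv}{pu}$ for $u,v\in\N$. It satisfies
\begin{equation}\label{grec}
\gamma(u+1,v)=\gamma(u,v)\frac{(pu+1)_{p-1}}{(pu+pv+1)_{p-1}}.
\end{equation}
Moreover $\gamma=1+uv(u+v)\gamma_1$, where $\gamma_1\in\R_3$ and
$\gamma_1\equiv p^3B_{p-3}/3\pmod{p^4}$.
\end{lemma}

\begin{proof}
Write $(1+z)^p=1+z^p+pw(z)$, and let $w_{i,k}\in\Z$ be the coefficient of
$z^{kp}$ in $w(z)^i$. Extracting the coefficient of $z^{pu}$ from
$(1+z^p+pw(z))^{u+v}$ gives
\[
\binom{pu+pv}{pu}=\binom{u+v}u\sum_{i\ge0}\frac{p^i}{i!}
\sum_{k=0}^iw_{i,k}\,(u-k+1)_k\,(v-i+k+1)_{i-k}.
\]
The inner sum has degree at most $i$, and $\ord_p(p^i/i!)>\kappa i$ for
$i\ge1$. So the double sum defines an element of $\R_0$ with constant term
$1$, and we let $\gamma$ be its inverse. Symmetry, \eqref{grec} and
$\gamma(u,0)=\gamma(0,v)=1$ hold for $u,v\in\N$, and hence identically.

By \eqref{grec} and symmetry,
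$\gamma(u+1,v)/\gamma(u,v+1)=(pu+1)_{p-1}/(pv+1)_{p-1}$, which is $1$ when
$u+v=-1$. Thus $\gamma(u,-u)$ has period $1$, so it equals $1$. Dividing by
the three linear factors gives $\gamma_1\in\R_3$. This series is constant
modulo $p^4$. Its value follows from
$1+2\gamma_1(1,1)=\binom{2p-1}{p-1}^{-1}$ and Glaisher's congruence \cite{Gl}
\[
\binom{2p-1}{p-1}\equiv1-\frac23p^3B_{p-3}\pmod{p^4}.\qedhere
\]
\end{proof}

The next lemma is the main tool. For a series $T(u,v)$ put
\[
\partial_1T=uT(u+1,v)-(u+v-1)T,\qquad
\partial_2T=vT(u,v+1)-(u+v-1)T.
\]

\begin{lemma}\label{lemK}
Suppose that $P,Q\in\R_1$ satisfy
\begin{equation}\label{closed}
(u+v)P(u,v)+uQ(u+1,v)=(u+v)Q(u,v)+vP(u,v+1).
\end{equation}
Then $P=\partial_1\Theta$ and $Q=\partial_2\Theta$ for some $\Theta\in\R_2$.
\end{lemma}

\begin{proof}
Fix $N\ge1$ and reduce modulo $p^N$, so that $P$ and $Q$ become polynomials.
If a nonzero polynomial $T$ has leading form $T_0$, then $\partial_1T$ and
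$\partial_2T$ have leading forms $-vT_0$ and $-uT_0$. Hence $\partial_1$ is
injective and raises the degree by exactly one. The pair
$(\partial_1T,\partial_2T)$ satisfies \eqref{closed}, both sides being
$uvT(u+1,v+1)-(u+v)(u+v-1)T$.

Suppose that $P,Q$ have degree at most $d$, with homogeneous parts $P_d,Q_d$
of degree $d$. In degree $d+1$, \eqref{closed} reads $uP_d=vQ_d$. If $d=0$,
this forces $P=Q=0$. If $d>0$, it gives $P_d=-vT$ and $Q_d=-uT$ for a form $T$
of degree $d-1$, and subtracting $(\partial_1T,\partial_2T)$ lowers $d$. By
induction there is a polynomial solution $\Theta_N$ modulo $p^N$.

These solutions are unique, so they are the reductions of one series $\Theta$.
Given $d\ge0$, take $N=\lfloor\kappa(d+2)\rfloor+1$. Since $P\in\R_1$, it has
degree at most $d$ modulo $p^N$. Thus $\Theta_N$ has no term of degree $d$ or
more. This shows that $\Theta\in\R_2$.
\end{proof}

\begin{lemma}[{see \cite[Section 2]{HHT}}]\label{lemH}
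Let $h=(p-1)/2$. Then
\begin{gather*}
H_{p-1}^{(2)}\equiv\frac23pB_{p-3},\qquad
H_h^{(2)}\equiv\frac73pB_{p-3}\pmod{p^2},\\
H_h^{(3)}\equiv-2B_{p-3},\qquad
\sum_{k=1}^h\frac{H_{k-1}}{k^2}\equiv\frac32B_{p-3}\pmod p.
\end{gather*}
If $p>5$, then also
\begin{align}
p^2H_{p-1}^{(2)}&\equiv-2pH_{p-1}+\frac25p^5B_{p-5}\pmod{p^6},\label{H2}\\
\frac{(-1)^h}{16^h}\binom{2h}h
&\equiv1-\frac p4H_{p-1}-\frac{p^5}{80}B_{p-5}\pmod{p^6}.\label{morley}
\end{align}
\end{lemma}

\begin{remark}
The statements in \cite{HHT} cover the first four congruences for $p>7$. For
$p=5,7$ they are checked by direct calculation.
\end{remark}

\section{Proof of Theorem 1.1}

Fix $r$, and set
\[
\ve=(-1)^r=(-1)^s,\qquad X=pu-r,\qquad Y=pv-s.
\]
Then $X+Y=p(u+v-1)+1$. At the point $(u,v)=(a+x',b+1-x')$ we have $X=ap+x$
and $Y=bp+1-x$. Even for fixed $x'$ these points are dense in $\Z_p^2$, so an
identity between our series may be checked on them.

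\begin{proof}[Proof of Theorem \ref{main}]
(a) We first compare $F_x$ with $F_{x'}$. The products $(X)_r$, $(Y)_s$ and
$(X+Y)_{p-1}$ are units of $\R_0$, and therefore so is
\[
\rho=\ve\gamma\,\frac{(X+Y)_{p-1}}{(X)_r(Y)_s}.
\]
From \eqref{grec} and $(X)_r\,pu\,(pu+1)_{p-1}=(X)_p(X+p)_r$, together with
their counterparts for $v$, we get
\begin{equation}\label{rhorec}
\frac{\rho(u+1,v)}{\rho(u,v)}=\frac{(X)_p}{pu\,(X+Y)_{p-1}},\qquad
\frac{\rho(u,v+1)}{\rho(u,v)}=\frac{(Y)_p}{pv\,(X+Y)_{p-1}}.
\end{equation}
For $v=-u$ we have $(Y)_p=-(X)_p$, so these ratios agree. Hence $\rho(u,1-u)$
has period $1$, and it is the constant
\[
\rho(1,0)=\ve\frac{(p-1)!}{(p-r)_r(-s)_s}=1.
\]
We claim that
\begin{equation}\label{FF}
F_x(ap,bp)=\rho(u,v)F_{x'}(a,b)\qquad(a+b\ge0).
\end{equation}
If $a+b=0$, both sides are $(-1)^a$. Replacing $a$ by $a+1$ multiplies
$F_x(ap,bp)$ by $(X)_p/(X+Y)_p$ and $F_{x'}(a,b)$ by $u/(u+v)$. Since
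$(X+Y)_p=p(u+v)(X+Y)_{p-1}$, the claim follows from \eqref{rhorec} by
induction.

\smallskip
(b) We prove part (i). Let $V(a,b)=pW_x(ap,bp)-\ve W_{x'}(a,b)$. By
\eqref{defW} and \eqref{FF},
\[
V(a+1,b)-V(a,b)=F_{x'}(a,b)P(u,v),
\]
where
\[
P=p\rho\sum_{k=0}^{p-1}\frac{(X)_k}{(X+Y)_k(X+k)}-\frac\ve u .
\]
The terms with $k\ne r$ lie in $p\R_0$. The remaining two combine to
\[
\frac\ve u\left(\gamma\,\frac{(Y+pu)_s}{(Y)_s}-1\right),
\]
and the bracket is an element of $\R_0$ which vanishes at $u=0$. Thus
$P\in\R_1$. Symmetrically, $V(a,b+1)-V(a,b)=F_{x'}(a,b)Q(u,v)$ with
$Q\in\R_1$. Both series depend only on $p$ and $r$.

Computing $V(a+1,b+1)-V(a,b)$ along the two routes gives \eqref{closed}. Let
$\Theta\in\R_2$ be given by Lemma \ref{lemK}. The function
$(a+b)F_{x'}(a,b)\Theta(u,v)$ has increment $F_{x'}(a,b)\partial_1\Theta$ in
$a$, which is the increment of $V$. Both functions vanish for $a+b=0$. Hence
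\begin{equation}\label{V}
pW_x(ap,bp)-\ve W_{x'}(a,b)=c\,\Theta(u,v).
\end{equation}
This is \eqref{exact} with $\Phi_{0,0}=(u+v-1)\Theta\in\R_1$.

For $(i,j)$ in the box $[-s,r]\times[-r,s]$ we have
\[
\frac{F_x(ap+i,bp+j)}{F_{x'}(a,b)}=\rho\,\frac{(X)_i(Y)_j}{(X+Y)_{i+j}}\in\R_0 .
\]
A step \eqref{defW} between two points of the box has denominator $X+i$ with
$-s\le i<r$, or $Y+j$ with $-r\le j<s$. These are units of $\R_0$. Walking
from $(0,0)$ to $(i,j)$, we obtain \eqref{exact} with
$\Phi_{i,j}\in\Phi_{0,0}+p\R_0\subseteq\R_1$.

If $i+j\le0$, take $a=b=0$ in \eqref{exact}. Lemma \ref{lemW} gives
$\Phi_{i,j}(x',1-x')=0$ for all $x'\in\Z_p\setminus\Z$. This proves (i), and
it allows us to write
\[
\Phi_{i,j}=(u+v-1)\Theta_{i,j},\qquad\Theta_{i,j}\in\R_2\qquad(i+j\le0).
\]

\smallskip
(c) We prove part (ii). By \eqref{defW},
\[
W_x(i+1,j)-W_x(i,j+1)=F_x(i,j)\left(\frac1{i+x}-\frac1{j+1-x}\right).
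\]
Sum this over $(i,j)=(ap+r+k,bp+s-k)$ for $-r\le k\le s$. The left side
telescopes to $W_x(ap+p,bp)-W_x(ap,bp+p)$. On the right,
$F_x(i,j)=\ve\gamma\,(pu)_k(pv)_{-k}F_{x'}(a,b)$ by \eqref{FF}. Comparing with
the value of $V(a+1,b)-V(a,b+1)$ given by \eqref{V}, we obtain the identity of
series
\begin{equation}\label{anti}
\begin{aligned}
&\ve\bigl(u\Theta(u+1,v)-v\Theta(u,v+1)\bigr)\\
&\quad=(v^2-u^2)\gamma_1+p\gamma\sum_{\substack{-r\le k\le s\\k\ne0}}
(pu)_k(pv)_{-k}\left(\frac1{pu+k}-\frac1{pv-k}\right).
\end{aligned}
\end{equation}
Here $(v^2-u^2)\gamma_1=(\gamma-1)(1/u-1/v)$ combines the term $k=0$ with the
contribution of $W_{x'}$.

Put $v=-u$ in \eqref{anti}, and note that
$(pu)_k(-pu)_{-k}=(-1)^kpu/(pu+k)$. With $\theta(u)=\Theta(u,1-u)$ we find
\[
\theta(u)+\theta(u+1)=2p^2\sum_{\substack{0\le t<p\\t\ne r}}
\frac{(-1)^t}{(X+t)^2}.
\]
Let $M=\varphi(p^e)-2$, so that $M\ge e$. For $u\in\Z_p$, modulo $p^e$ we have
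$(X+t)^M\equiv(X+t)^{-2}$ if $t\ne r$, and $(X+r)^M\equiv0$. Also
\[
E_M(X)+E_M(X+p)=2\sum_{t=0}^{p-1}(-1)^t(X+t)^M.
\]
So the continuous function $\eta(u)=\theta(u)-p^2E_M(pu-r)$ satisfies
$\eta(u+1)\equiv-\eta(u)\pmod{p^{e+2}}$. Then $\eta(u+p^N)\equiv-\eta(u)$ for
every $N$, and letting $N\to\infty$ gives $\eta(u)\equiv0$. At $u=x'$ this
says that
\begin{equation}\label{value}
\Theta(x',1-x')\equiv p^2E_{\varphi(p^e)-2}(x)\pmod{p^{e+2}}.
\end{equation}
The nonconstant coefficients of $\Theta$ are divisible by $p^3$. If $p^{e-1}$
divides $a$ and $b$, it follows that
$\Theta(u,v)\equiv\Theta(x',1-x')\pmod{p^{e+2}}$. Together with \eqref{V} and
\eqref{value}, this proves \eqref{euler}.

Now write $\Theta\equiv\theta_0+\theta_1u+\theta_2v\pmod{p^4}$. Setting $v=0$
in \eqref{anti} yields
\[
\ve u\Theta(u+1,0)=-u^2\gamma_1(u,0)
+p\sum_{k=1}^s\frac{(-1)^k(pu)_k}{k!}\left(\frac1{pu+k}+\frac1k\right).
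\]
We have $(pu)_k/k!=(pu/k)(1+puH_{k-1}+\cdots)$. Comparing coefficients of
$u^2$ and using Lemma \ref{lemg}, we get $\theta_1\equiv\ve p^3K_s\pmod{p^4}$.
Setting $u=0$ gives $\theta_2\equiv\ve p^3K_r\pmod{p^4}$ in the same way.
Since
\[
\Theta(a+x',b+1-x')\equiv\Theta(x',1-x')+a\theta_1+b\theta_2\pmod{p^4},
\]
\eqref{next} follows from \eqref{V} and the case $e=2$ of \eqref{value}.

\smallskip
(d) We prove part (iii). For $0\le l<p$ let
$\Lambda_l=\ve\Theta_{-s,l-r}\in\R_2$. By part (i),
\[
\Lambda_l(u,v)=p^2H_{np+l}^{(2)}-H_n^{(2)}+R_l .
\]
For $N\in\N$, \eqref{defW} gives
\[
W_z(1,N)=\frac1z+z\Sigma_N(z),\qquad\text{where}\quad
\Sigma_N(z)=\sum_{k=1}^N\frac{(1-z)_{k-1}}{k!\,(k-z)}.
\]
Applying \eqref{sym} $r$ times, we have
$W_x(r+1,bp-r+l)=\ve W_{px'}(1,bp+l)$. Hence for $a=1$ and $b\ge0$, formula
\eqref{exact} becomes
\begin{equation}\label{aone}
\frac{(1-x')_b}{b!}\,\Lambda_l(1+x',b+1-x')
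=p^2\Sigma_{bp+l}(px')-\Sigma_b(x').
\end{equation}
This holds for all $x'\in\Z_p\setminus\Z$. Letting $x'\to0$, and separately
taking $b=0$, we obtain
\begin{equation}\label{lines}
\Lambda_l(1,b+1)=p^2H_{bp+l}^{(2)}-H_b^{(2)},\qquad
\Lambda_l(u,2-u)=p^2\Sigma_l(pu-p).
\end{equation}
Since $u+v=n+2$ and $\Lambda_l$ has degree at most one modulo $p^4$,
\[
R_l=\Lambda_l(u,v)-\Lambda_l(1,n+1)
\equiv\Lambda_l(u,2-u)-\Lambda_l(1,1)\pmod{p^4}.
\]
The right side is $p^2(\Sigma_l(pu-p)-\Sigma_l(0))$. As $l<p$, the series
$\Sigma_l(z)$ lies in $\Z_p[[z]]$, and its coefficient of $z$ is
$\sum_{k=1}^l(1-kH_{k-1})/k^3$. This proves \eqref{edge}.

Finally let $p>5$ and $l=0$. Put $\sigma(t)=\Lambda_0(1,t+1)$. By
\eqref{lines}, this series does not depend on $r$, and $\sigma(0)=0$. By
\eqref{sym}, replacing $x$ by $1-x$ exchanges $r$ with $s$ and $u$ with $v$,
so $\Lambda_0(t+1,1)=\sigma(t)$ too. Moreover $\Lambda_0(u,2-u)=0$ by
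\eqref{lines}. Thus $\Lambda_0-\sigma(u+v-2)$ vanishes on the lines $u=1$,
$v=1$ and $u+v=2$, and
\[
\Lambda_0=\sigma(u+v-2)+(u-1)(v-1)(u+v-2)\,\Xi
\qquad\text{with }\Xi\in\R_5 .
\]
Consequently $R_0=n(u-1)(v-1)\Xi(u,v)$, and $\Xi$ is constant modulo $p^6$.

By \eqref{aone} with $b=1$ and $x'=1/2$, the value $\Lambda_0(3/2,3/2)$ does
not depend on $r$. So we may compute it with $r=h=(p-1)/2$, $x=1/2$ and
$a=b=1$. Then $c=1/4$, and \eqref{half}, \eqref{hht16} and \eqref{morley} give
\begin{align*}
\Lambda_0\left(\frac32,\frac32\right)
&=12\left((-1)^hpL_{16}+\frac{(-1)^h}{16^h}\binom{2h}h-1\right)\\
&\equiv-2pH_{p-1}+\frac3{40}p^5B_{p-5}\pmod{p^6}.
\end{align*}
Subtracting $\sigma(1)=p^2H_{p-1}^{(2)}$ and using \eqref{H2}, we get
$\Xi/4\equiv-\frac{13}{40}p^5B_{p-5}\pmod{p^6}$. This proves \eqref{corner}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $x=x'=1/2$ and $r=s=h=(p-1)/2$. Write $W=W_{1/2}$ and $E=E_{p^2-p-2}$.
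Then $E_{p^2-p-2}(1/2)\equiv4E\pmod{p^2}$. By \eqref{half},
\[
2U_4=W(p,0)-W(h+1,0),\qquad 3U_{16}=W(p,p)-W(h+1,h+1).
\]
Apply \eqref{next} and \eqref{edge}, first with $(a,b,l)=(1,0,h)$, where
$c=1/2$, and then with $(a,b,l)=(1,1,0)$, where $c=1/4$. Modulo $p^4$ we find
\begin{align*}
4pU_4&\equiv4p^2E+(-1)^h\left(p^3K-p^2H_h^{(2)}
-\frac{p^3}2\sum_{k=1}^h\frac{1-kH_{k-1}}{k^3}\right),\\
12pU_{16}&\equiv4p^2E+(-1)^h\left(2p^3K-p^2H_{p-1}^{(2)}\right).
\end{align*}
By Lemma \ref{lemH}, the two brackets are congruent to
$p^3(K-\frac7{12}B_{p-3})$ and $p^3(2K-\frac23B_{p-3})$. This gives the first
two congruences, and eliminating $K$ gives the third.
\end{proof}

\section{Proof of Theorem 1.2}

\begin{proof}[Proof of Theorem \ref{allm}]
(a) Let $\chi=(\frac{-1}p)$ and $f(y)=2\arcsin(y/2)=\sum_ja_jy^j$. Only odd
$j$ occur, and $4(j+2)(j+1)a_{j+2}=j^2a_j$. The odd integers $j>n$ are
$j=n+\nu-1+2l$ with $l\in\N$, and induction on $l$ gives
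\begin{equation}\label{aj}
j!\,a_j=(n-1)!\,\lambda_n\left(\frac{n+\nu-1}2\right)_l^2 .
\end{equation}
From $D(2\sin t)=2\chi\sin pt$ we get the formal identity
$f(D(y))=\chi pf(y)$. Also $D=y^p+pg$, where $g\in\Z[y]$ is odd and has
lowest term $\chi y$.

Since $f_n(D)$ has degree at most $np$, the polynomial
\[
\Delta_n=\chi pf_{np}(y)-f_n(D(y))
\]
consists of the terms of degree at most $np$ in
\[
\sum_{j>n}a_jD^j=\sum_{j>n}a_j\sum_{i=0}^j\binom jip^ig^iy^{(j-i)p}.
\]
As $y\mid g$, only $j-i<n$ contributes. Write $j-i=n-1-k$, so that
$i=\nu+k+2l$. By \eqref{aj} we have $\Delta_n=\lambda_ny^{np}G(n)$, where
\begin{equation}\label{G}
G(n)=\sum_{\substack{k,l\ge0\\i=\nu+k+2l}}\frac{p^i}{i!}\,(n-k)_k
\left(\frac{n+\nu-1}2\right)_l^2\left[\frac{g^i}{y^{(k+1)p}}\right]_{\le0}.
\end{equation}
Here $[\,\cdot\,]_{\le0}$ keeps the terms of degree at most $0$ in $y$. The
summands with $k\ge n$ vanish.

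For fixed $\nu$, \eqref{G} converges in $\Z_p[[1/y]]$ for every $n\in\Z_p$.
The term $i=\nu$ does not depend on $n$, and $p^{\nu+1}$ divides $p^i/i!$ for
$i>\nu$. Therefore
\begin{equation}\label{G0}
G(n)\equiv G(0)\pmod{np^{\nu+1}},\qquad
G(n)\equiv\frac{p^\nu}{\nu!}\left[\frac{g^\nu}{y^p}\right]_{\le0}
\pmod{p^{\nu+1}}.
\end{equation}
The last bracket contains the term $\chi^\nu y^{\nu-p}$. This proves
\eqref{poly} and its failure modulo $p^{\nu+1}\lambda_n$.

\smallskip
(b) Let $n$ be even. Put $y=z+z^{-1}$ and $\delta=z\,d/dz$, and note that
$\Z_p[[1/y]]=\Z_p[[z]]$. Since $\delta^2y^j=j^2y^j-4j(j-1)y^{j-2}$, the
recurrence for $a_j$ gives $\delta^2f_n(y)=4\lambda_ny^{n-1}$. Hence
\[
\delta^2\Delta_n=4\chi p\lambda_{np}y^{np-1}-4p^2\lambda_nD^{n-1}.
\]
We have $\lambda_{np}/\lambda_n=4^{n-np}p/\gamma(n/2,n/2)$. Dividing by
$\lambda_ny^{np}$, we obtain in $\Z_p[[z]]$
\[
\left(\delta+np\,\frac{z^2-1}{z^2+1}\right)^2G(n)
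=4p^2\left(\frac{4^{n-np}\chi}{\gamma(n/2,n/2)\,y}-\frac{(D/y^p)^n}D\right).
\]
Take $n=2p^N$ and let $N\to\infty$. Since $4^{1-p}$ and $D/y^p$ are congruent
to $1$ modulo $p$, the limit is
\[
\delta^2G(0)=4p^2\left(\frac\chi y-\frac1D\right)
=4\chi p^2\sum_{\substack{j\ge1\\\gcd(j,2p)=1}}(-1)^{(j-1)/2}z^j .
\]
By \eqref{G}, $G(0)$ is odd in $z$. So with $M=\varphi(p^e)-2$,
\[
G(0)=4\chi p^2\sum_{\substack{j\ge1\\\gcd(j,2p)=1}}(-1)^{(j-1)/2}\frac{z^j}{j^2}
\equiv4\chi p^2\,\delta^M\frac1y\pmod{p^{e+2}}.
\]
The part of $1/(ze^t+z^{-1}e^{-t})$ which is even in $t$ equals
$y\cosh t/(y^2+4\sinh^2t)$. As $M$ is even, this shows that
$\delta^M(1/y)=\E_M(16/y^2)/y$. Now \eqref{polylead} follows from \eqref{G0}.

Since $f_1=f_2=y$, the case $n=1$ of \eqref{poly} and the case $n=2$, $e=1$ of
\eqref{polylead} give
\[
p\bigl(f_{2p}(y)-f_p(y)\bigr)\equiv p^2y^{2p-1}\E_{p-3}(16/y^2)\pmod{p^3}.
\]
Divide by $py$ and put $y^2=16/m$. The result is \eqref{upper}.

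\smallskip
(c) Let $m$ be a rational $p$-adic unit. Then $y_0=4/\sqrt m$ is a unit in an
unramified extension of $\Q_p$, and $f_n(y_0)=y_0S_m(n)$. For $m=4,16/3,8,16$
we may take $y_0=2\cos t$ with $t=0,\pi/6,\pi/4,\pi/3$. Then
$D(y_0)=2\cos pt=\pm y_0$, and the sign is $(\frac mp)$ because
$D(y_0)\equiv y_0^p\pmod p$. So \eqref{four} follows from \eqref{poly}.

Conversely, suppose that $m-4$ is also a unit, and that for a fixed sign
$\epsilon$ we have $pS_m(np)\equiv\epsilon S_m(n)\pmod n$ for all even $n$.
Put $y_1=\epsilon\chi D(y_0)$ and $n=2q$, where $q=p^N$ with $N\ge1$. By
\eqref{poly},
\begin{equation}\label{conv}
f_n(y_1)\equiv f_n(y_0)\pmod q.
\end{equation}
The derivative $f_n'$ has coefficients in $\Z_p$, and
\[
f_n'(y)=\sum_{k=0}^{q-1}\binom{-1/2}k\left(-\frac{y^2}4\right)^k
\equiv\left(1-\frac{y^2}4\right)^{(q-1)/2}\pmod p.
\]
The only odd multiple of $q$ below $2q$ is $q$. Hence $qf_n(y)$ is congruent
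modulo $p$ to a unit times $y^q$, and \eqref{conv} forces
$y_1\equiv y_0\pmod p$. Also $f_n'(y_0)$ is a unit, since
$1-y_0^2/4=(m-4)/m$. In the Taylor expansion of $f_n(y_1)-f_n(y_0)$, the $k$th
term is an integral multiple of $(y_1-y_0)^k/k$. So this difference has the
same order as $y_1-y_0$. Letting $N\to\infty$ in \eqref{conv}, we conclude
that $y_1=y_0$.

Write $y_0=z_0+z_0^{-1}$. From $D(y_0)=\pm y_0$ we get
$z_0^p\in\{\pm z_0,\pm z_0^{-1}\}$, so $z_0$ is a root of unity. The nonzero
rational number $16/m=y_0^2$ is therefore an algebraic integer in $[0,4]$.
Hence $m\in\{4,16/3,8,16\}$.
\end{proof}

\section{Some open problems}

The correction term in \eqref{euler} cannot be dropped for the family as a
whole, because $E_{p-3}(x)\equiv2\pmod p$ when $x\equiv2\pmod p$. We have not
proved the corresponding statement at the single point $x=1/2$.

\begin{problem}
Show that the $p$-adic limit of $E_{\varphi(p^e)-2}$ as $e\to\infty$ is
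nonzero for every prime $p>3$.
\end{problem}

\begin{remark}
By \eqref{value} the limit exists, and it is nonzero if $p\nmid E_{p-3}$. It
is twice the value at $2$ of a Kubota--Leopoldt $L$-function, so the problem is
a case of the standard conjecture that such values do not vanish.
\end{remark}

\begin{problem}
Decide whether $K_{(p-1)/2}$, which enters the first two congruences of
Corollary \ref{cor}, can be expressed modulo $p$ through Fermat quotients,
Bernoulli numbers and Euler numbers.
\end{problem}

\end{document}
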